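\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\no}{\noindent}
\newcommand{\BBox}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{An elementary proof of the Korotyaev--Krasovsky estimates
for periodic Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Korotyaev and Krasovsky for the width
of the spectrum and for the gaps of a periodic Jacobi matrix. It uses no
conformal mappings, Dirichlet integrals or inverse spectral theory. The
discriminant is treated as a trigonometric polynomial with real zeros. The
main step bounds the product of its critical values by Hadamard's inequality
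for a Vandermonde determinant. All the original inequalities are recovered,
one of them with a better constant.
\end{abstract}

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{H}
(H\psi)_n=a_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1}
\end{equation}
on $\ell^2(\Z)$, where the sequences $a_n>0$ and $b_n\in\R$ have
{\it smallest} common period $q>1$. Its spectrum is a union of $q$ bands
$[\la^+_{n-1},\la^-_n]$. Between them lie the gaps
$\gamma_n=(\la^-_n,\la^+_n)$, $1\le n\le q-1$, some of which may be empty.
Throughout, $H$ is {\it normalised}: a constant has been added to it so that
the ends of the spectrum are $-c$ and $c$. Put
\[
A=(a_1\cdots a_q)^{1/q},\qquad
\bar b=\frac1q\sum_{j=1}^q b_j,\qquad Q=\ln\frac{c}{2A}.
\]

For real $\theta$, let $L(\theta)$ be the matrix of (\ref{H}) on the
sequences with $\psi_{n+q}=e^{-i\theta}\psi_n$, in the coordinates
$\psi_1,\dots,\psi_q$. It is the $q\times q$ Jacobi matrix with diagonal
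$b_1,\dots,b_q$ and off-diagonal $a_1,\dots,a_{q-1}$, with $a_qe^{i\theta}$
added to the entry $(1,q)$ and $a_qe^{-i\theta}$ added to the entry $(q,1)$.
We write
\[
L=L(\pi/2),\qquad D(\la)=A^{-q}\det(\la-L).
\]
The gaps are measured by the intervals and the heights\footnote{The branch of
$\arccos$ in \cite{KK} gives the intervals $-g_n$. This affects neither their
lengths $|g_n|$ nor the integrals of $\cos^2x$.}
\[
g_n=\{x\in(0,\pi):c\cos x\in\gamma_n\},\qquad
h_n=\max_{\la\in[\la_n^-,\la_n^+]}\frac1q\arccosh\frac{|D(\la)|}2,
\]
and we set $h_+=\max_nh_n$. Korotyaev and Krasovsky \cite{KK} proved the
following two theorems.

\begin{theo}\label{Twidth}{\rm (Width of the spectrum)}
For normalised $H$ with $q>1$,
\begin{equation}\label{c}
c>2A,\qquad c^2\Bigl(\frac12+Q\Bigr)>\frac1q\Tr L^2.
\end{equation}
\end{theo}

\begin{theo}\label{Tgaps}{\rm (Size of the gaps)}
A normalised $H$ with $q>1$ has an open gap, and
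\begin{gather}
0<h_+<\ln\frac{c+|\bar b|}{A}<\ln\frac{2c}{A},\label{h}\\
\sum_{n=1}^{q-1}|g_n|>\frac{\pi Q}{h_+}>\frac{\pi Q}{\ln(2c/A)},\label{g1}\\
\sum_{n=1}^{q-1}\int_{g_n}\cos^2x\,dx>
\frac{\pi}{h_+}\Bigl(\frac Q2+\frac14-\frac{\Tr L^2}{2qc^2}\Bigr),\label{g1p}\\
\frac{Q}{\max\{1,qh_+/\pi\}}<\sum_{n=1}^{q-1}|g_n|^2<8Q.\label{g2}
\end{gather}
\end{theo}

The proof in \cite{KK} follows Marchenko and Ostrovskii \cite{MO} in treating
the quasimomentum as a conformal mapping onto a slit domain. Its hardest part
is (\ref{g2}). The lower bound needs an identity for a Dirichlet integral and
a Hardy-type boundary inequality for Sobolev functions. The upper bound needs
an integral representation from \cite{KaK}. The last two results are quoted
there without proof. An open gap is found by reconstructing $H$ from spectral
data.

The conformal method was carried further in \cite{Ku1,KKu1}, and other bounds
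for gaps and bands appear in \cite{Ku2,Ha}. The existence of an open gap is
the Borg--Hochstadt theorem \cite{Ho}, for which simple proofs are known
\cite{KKu2,G}. The closest in spirit to the present paper is the work of
Golinskii \cite{G}, who compares the largest gap with the oscillation of the
coefficients by means of polynomial inequalities. We know of no earlier proof
of (\ref{g2}) that avoids conformal mappings.

We shall derive both theorems from the Floquet decomposition and elementary
facts about polynomials. The Dirichlet integral and the Hardy-type inequality
are both replaced by the estimate
\begin{equation}\label{prod}
\prod_{n=1}^{q-1}\cosh(qh_n)\le\Bigl(\frac{c}{2A}\Bigr)^{q^2},
\end{equation}
which is a case of Hadamard's determinant inequality (Lemma~\ref{Lprod}).
A count of zeros replaces the integral representation (Lemma~\ref{Lsemi}),
and two test vectors replace the reconstruction of $H$ (Lemma~\ref{Lc}).

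\medskip
\no{\bf Remarks:}
\begin{itemize}
\item The proof gives the lower bound in (\ref{g2}) in the stronger form
\begin{equation}\label{g3}
\sum_{n=1}^{q-1}|g_n|^2>\frac{\pi^2Q}{2(1+qh_+)}.
\end{equation}
\item For $q=2$, $a_1=a_2=1$, $b_1=-b_2=b$, inequality (\ref{prod}) reads
$1+b^2/2\le(1+b^2/4)^2$. Here it is asymptotically exact as $b\to0$.
\end{itemize}

The paper is arranged as follows. Section 2 collects the Floquet theory and
shows that $c>2A$. In Section 3 we derive two trace formulas and finish the
proof of Theorem~\ref{Twidth}. Section 4 contains the two polynomial lemmas,
which are needed only for (\ref{g2}). Theorem~\ref{Tgaps} is deduced in
Section 5.

\section{Preliminaries}

By the Floquet decomposition (see, e.g., \cite[Chapter 7]{T}), the spectrum
of $H$ is the set of all eigenvalues $\la_1(\theta)\le\dots\le\la_q(\theta)$
of the Hermitian matrices $L(\theta)$, $\theta\in\R$. In particular,
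$|\la_j(\theta)|\le c$. We recall three standard consequences.

\medskip
\no 1) In the expansion of $\det(\la-L(\theta))$, the only terms that depend
on $\theta$ are $-A^qe^{\pm i\theta}$. Therefore
\begin{equation}\label{det}
D(\la)-2\cos\theta=A^{-q}\prod_{j=1}^q(\la-\la_j(\theta)),
\end{equation}
and the spectrum is $D^{-1}([-2,2])$.

\medskip
\no 2) For $-2<s<2$ the zeros of $D-s$ are real by (\ref{det}). They are
simple, since a multiple zero would give nonreal zeros for some nearby $s$.
By Rolle's theorem, $D$ has $q-1$ simple critical points
$\mu_1<\dots<\mu_{q-1}$ and the values $D(\mu_n)$ alternate in sign. By the
simplicity just shown, $|D(\mu_n)|\ge2$. Thus $D$ maps each of the $q$ bands
monotonically onto $[-2,2]$. Moreover, $\mu_n\in[\la_n^-,\la_n^+]$ and
$|D(\mu_n)|=2\cosh(qh_n)$.

\medskip
\no 3) Define
\[
T(x)=\frac12D(c\cos x),\qquad v(x)=\frac1q\arccosh\max\{1,|T(x)|\}.
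\]
Then $T$ is a real trigonometric polynomial of degree $q$. On the circle
$\R/2\pi\Z$, each band corresponds to an arc in $[0,\pi]$ and to its mirror
image. These $2q$ {\it band arcs} have disjoint interiors, and $T$ takes the
values $1$ and $-1$ at the two ends of each. The function $v$ is the Lyapunov
exponent. On $[0,\pi]$ it is continuous, vanishes exactly outside
$\bigcup g_n$, and has maximum $h_n$ on each nonempty $g_n$.

\begin{lemma}\label{Lc}
We have $c\ge2A+|\bar b|$ and $c>2A$.
\end{lemma}

\no{\it Proof.} Let $\bar a=\frac1q\sum_{j=1}^q a_j$. The vector $\psi_n=1$
has Rayleigh quotient $\bar b+2\bar a$ for $L(0)$. The vector $\psi_n=(-1)^n$
has Rayleigh quotient $\bar b-2\bar a$ for $L(q\pi)$. Both numbers lie in
$[-c,c]$, so
\[
c\ge2\bar a+|\bar b|\ge2A+|\bar b|.
\]
Suppose that $c=2A$. Then $\bar b=0$ and $\bar a=A$, and the latter forces
$a_n=A$ for all $n$. The Rayleigh quotient of $\psi_n=1$ now has the largest
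possible value $c$. Hence $L(0)\psi=c\psi$, that is, $b_n+2A=c$ for all $n$.
Both sequences are then constant, contrary to $q>1$. \BBox

\section{Trace formulas}

The next two identities were found in \cite{KK} by contour integration. We
read them off from a Fourier series and the Thouless formula \cite{Th}, whose
periodic case (\ref{thou}) is proved along the way.

\begin{lemma}\label{Ltr}{\rm (trace formulas)}
\begin{equation}\label{tr}
\frac1\pi\int_0^\pi v(x)\,dx=Q,\qquad
\frac1\pi\int_0^\pi v(x)\cos^2x\,dx=\frac Q2+\frac14-\frac{\Tr L^2}{2qc^2}.
\end{equation}
\end{lemma}

\no{\it Proof.} For real $t$ put $\ell(t,x)=\ln|2t-2\cos x|$, and write
$2t=w+w^{-1}$ with $|w|\le1$. Since
$2t-2\cos x=w^{-1}(1-we^{ix})(1-we^{-ix})$, we have in $L^2(0,\pi)$
\[
\ell(t,x)=-\ln|w|-2\sum_{m\ge1}\frac{\operatorname{Re}(w^m)}{m}\cos mx.
\]
Here $-\ln|w|=\arccosh\max\{1,|t|\}$, and $\operatorname{Re}(w^2)=2t^2-1$ if
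$|t|\le1$. Hence
\begin{align}
\frac1\pi\int_0^\pi\ell(t,x)\,dx&=\arccosh\max\{1,|t|\},&&t\in\R,\label{l0}\\
\frac1\pi\int_0^\pi\ell(t,x)\cos^2x\,dx&=\frac14-\frac{t^2}2,
&&|t|\le1.\label{l2}
\end{align}
Using (\ref{l0}) with $t=T(x)$, and then (\ref{det}), we get
\begin{equation}\label{thou}
v(x)=\frac1{q\pi}\int_0^\pi\ln|2T(x)-2\cos\theta|\,d\theta
=Q+\frac1{q\pi}\int_0^\pi\sum_{j=1}^q
\ell\Bigl(\frac{\la_j(\theta)}c,x\Bigr)d\theta.
\end{equation}
Integrate this against $dx/\pi$ and against $\cos^2x\,dx/\pi$. As
$|\la_j(\theta)/c|\le1$, each term of the sum is at most $\ln4$, so the order
of integration can be changed. Now (\ref{l0}) gives the first formula.
Likewise (\ref{l2}) gives the second, with
$\frac1\pi\int_0^\pi\Tr L(\theta)^2d\theta$ in place of $\Tr L^2$. These two
numbers agree, because $\Tr L(\theta)^2$ equals $\sum_j(b_j^2+2a_j^2)$, with
the extra term $4a_1a_2\cos\theta$ when $q=2$. \BBox

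\no{\it Proof of Theorem~\ref{Twidth}.} Lemma~\ref{Lc} gives $c>2A$, that is,
$Q>0$. By the first trace formula, the continuous function $v\ge0$ does not
vanish identically. So the second integral in (\ref{tr}) is positive, and
this is the second inequality in (\ref{c}). \BBox

\section{Properties of the Lyapunov exponent}

We begin with (\ref{prod}). The use of Hadamard's inequality to bound the
discriminant of a polynomial is classical (see \cite{M}), as is the passage
from zeros to critical points through the resultant. For a recent use of such
an argument in another problem, see \cite{JW}.

\begin{lemma}\label{Lprod}{\rm (product of the critical values)}
\[
\sum_{n=1}^{q-1}\ln\cosh(qh_n)\le q^2Q.
\]
\end{lemma}

\no{\it Proof.} Let $z=e^{ix}$. By (\ref{det}) with $\theta=\pi/2$,
\[
T(x)=\tfrac12e^{qQ}z^{-q}P(z),\qquad
P(z)=\prod_{j=1}^q\Bigl(z^2-\frac{2\la_j(\pi/2)}{c}\,z+1\Bigr).
\]
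The zeros $z_1,\dots,z_{2q}$ of $P$ lie on the unit circle. Differentiation
gives
\[
T'(x)=\tfrac{iq}2e^{qQ}z^{-q}R(z),\qquad R(z)=\tfrac1q\,zP'(z)-P(z).
\]
Like $P$, the polynomial $R$ is monic of degree $2q$. Its zeros are therefore
$w_k=e^{ix_k}$, where $x_1,\dots,x_{2q}$ are the distinct critical points
$0$, $\pi$, $\pm\arccos(\mu_n/c)$ of $T$. Let $V$ be the Vandermonde matrix
of $z_1,\dots,z_{2q}$. Each of its rows has length $\sqrt{2q}$, so
$|\det V|^2\le(2q)^{2q}$ by Hadamard's inequality. Hence
\[
\prod_k|P(w_k)|=\prod_{j,k}|w_k-z_j|=\prod_j|R(z_j)|
=\prod_j\frac{|P'(z_j)|}{q}=\frac{|\det V|^2}{q^{2q}}\le2^{2q}.
\]
Since $|T(0)|=|T(\pi)|=1$, it follows that
\[
\prod_{n=1}^{q-1}\cosh^2(qh_n)=\prod_k|T(x_k)|
=2^{-2q}e^{2q^2Q}\prod_k|P(w_k)|\le e^{2q^2Q}.
\]
Taking logarithms proves the lemma. \BBox

The next inequality is due to Kargaev and Korotyaev \cite{KaK}. We prove it
by Chebyshev's comparison argument. The comparison polynomial is the
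well-known extremal one in the trigonometric Remez inequality \cite{E,TY}.

\begin{lemma}\label{Lsemi}{\rm (semicircle bound)}
If $g_n=(m-r,m+r)$ with $r>0$, then
\[
v(x)>\sqrt{r^2-(x-m)^2},\qquad x\in g_n.
\]
\end{lemma}

\no{\it Proof.} Let $C$ be the Chebyshev polynomial defined by
$C(\cos t)=\cos2qt$, and put
\[
\rho(x)=\frac{\cos((x-m)/2)}{\cos(r/2)},\qquad S(x)=C(\rho(x)).
\]
As $C$ is even, $S$ is a real trigonometric polynomial of degree $q$. On
$g_n$ we have $\rho>1$. On the band arcs $|\rho|\le1$, and so $|S|\le1$.

Suppose that $S(x_0)>|T(x_0)|$ for some $x_0\in g_n$, and let
$s=T(x_0)/S(x_0)$. Since $|s|<1$, the function $T-sS$ has the sign of $T$ at
both ends of every band arc. It thus vanishes inside each of the $2q$ band
arcs, and also at $x_0$. This is impossible, for a nonzero trigonometric
polynomial of degree at most $q$ has at most $2q$ zeros on the circle.

Consequently $\cosh(qv)=|T|\ge S=\cosh(2q\arccosh\rho)$ on $g_n$, which means
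that $\cosh(v/2)\ge\rho$. Using $\ln\cosh t\le t^2/2$ and $\tan t>t$, we find
\[
\frac{v(x)^2}8\ge\ln\rho(x)=\int_{|x-m|/2}^{r/2}\tan t\,dt
>\frac{r^2-(x-m)^2}{8},
\]
as required. \BBox

\section{Estimates}

The remaining steps follow \cite{KK}, except that Lemma~\ref{Lprod} is used
to bound $\sum h_n^2$. The idea of applying the inequality of the means to
$h_+$ is credited there to Last.

\medskip
\no{\it Proof of Theorem~\ref{Tgaps}.}

i) We saw in Section 3 that $v\not\equiv0$. So some gap is open and $h_+>0$.
Choose $\mu=\mu_n$ with $h_n=h_+$, and write $\la_j=\la_j(\pi/2)$. The convex
function $\la\mapsto\frac1q\sum_j|\la-\la_j|$ equals $c\mp\bar b$ at
$\la=\pm c$, so it is at most $c+|\bar b|$ on $[-c,c]$. By the inequality of
the arithmetic and geometric means,
\[
e^{h_+}<\bigl(2\cosh(qh_+)\bigr)^{1/q}
=\frac1A\prod_{j=1}^q|\mu-\la_j|^{1/q}\le\frac{c+|\bar b|}A.
\]
Also $|\bar b|<c$ by Lemma~\ref{Lc}. This proves (\ref{h}).

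ii) On a nonempty $g_n$ we have $v\le h_n$, with strict inequality near the
ends. Hence, by the first trace formula,
\begin{equation}\label{hg}
\pi Q=\int_0^\pi v\,dx<\sum_nh_n|g_n|\le h_+\sum_n|g_n|.
\end{equation}
Together with (\ref{h}) and $Q>0$, this gives (\ref{g1}). For the same reason
$\int_0^\pi v\cos^2x\,dx<h_+\sum_n\int_{g_n}\cos^2x\,dx$, and the second
trace formula gives (\ref{g1p}).

iii) By Lemma~\ref{Lsemi}, the integral of $v$ over a nonempty $g_n$ exceeds
$\pi|g_n|^2/8$, the area of the half-disc with diameter $g_n$. Summing over
$n$, we get $\pi Q>\frac\pi8\sum_n|g_n|^2$. This is the upper bound in
(\ref{g2}).

iv) For $t\ge0$ we have $\tanh t\ge t/(1+t)$, which is a rearrangement of
$e^{2t}\ge1+2t$. Therefore
\[
\ln\cosh(qh_n)=\int_0^{qh_n}\tanh t\,dt\ge\frac{q^2h_n^2}{2(1+qh_+)},
\]
and Lemma~\ref{Lprod} yields $\sum_nh_n^2\le2(1+qh_+)Q$. By (\ref{hg}) and
the Cauchy--Schwarz inequality,
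\[
\pi^2Q^2<\sum_nh_n^2\,\sum_n|g_n|^2\le2(1+qh_+)\,Q\sum_n|g_n|^2,
\]
which is (\ref{g3}). Finally, $2(1+qh_+)\le(2+2\pi)\max\{1,qh_+/\pi\}$ and
$2+2\pi<\pi^2$. So (\ref{g3}) implies the lower bound in (\ref{g2}). \BBox

\end{document}
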